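\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\gz}{\mathring{g}}
\newcommand{\hz}{\mathring{h}}
\newcommand{\piz}{\mathring{\pi}}
\newcommand{\xz}{\mathring{x}}
\newcommand{\PH}{\mathbf{\Phi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newenvironment{pf}{\par\noindent\textbf{Proof}: }{\hfill$\Box$\par\medskip}

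\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title[The manifold of AH initial data]{The manifold of asymptotically hyperbolic initial data: optimal weights and global structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The constraint operator is shown to be a submersion on asymptotically hyperbolic initial data of class $H^{s,p}\times H^{s-1,p}$, in every dimension $n\ge3$, for all $s\ge1$ with $s>n/p$, and on a maximal interval of weights. When the cosmological constant is negative, the manifold of all vacuum data is contractible. For $p=2$ it is diffeomorphic to the separable Hilbert space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our starting point is a theorem of E.~Delay and J.~Fougeirol \cite{DF}, who carried the phase space of R.~Bartnik \cite{Bartnik} over to asymptotically hyperbolic $3$-manifolds. For data in $W^{2,2}_{\delta}\times W^{1,2}_{\delta}$ and $\delta\in\,]-2,-1[$, they proved that the level sets of the constraint operator $\PH$ are Hilbert submanifolds. We strengthen this in two ways.

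Theorem \ref{thm:local} gives the submanifold structure in $H^{s,p}_{\delta}\times H^{s-1,p}_{\delta}$ for
\[
n\ge3,\qquad 1<p<\infty,\qquad s\ge1,\qquad s>\tfrac np,\qquad \tfrac{n-1}{p}-n<\delta\le0,
\]
with no integrability condition on the background curvature. For $n=3$ and $p=2$ this means $s>3/2$ and $\delta\in\,]-2,0]$. The interval is maximal for the submersion property: at its lower end, $\PH$ has no regular point.

Theorem \ref{thm:global} identifies the manifold. \emph{If the cosmological constant $\Lambda$ is negative, the set of all vacuum data is contractible, and for $p=2$ it is diffeomorphic to $\ell^{2}$.} This holds on every underlying manifold and for every conformal infinity, with no smallness or mean curvature condition. The background only has to satisfy the scalar part of the integrability condition of \cite{DF}. We do not determine the topology when $\Lambda\ge0$.

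Several earlier results are close to Theorem \ref{thm:local}. Chru\'sciel and Delay \cite{CD} obtained Banach manifolds of H\"older data without Killing initial data (KIDs), and Delay \cite{Delay} treated KID-free data on compact manifolds for $p=2$ and integer $s\ge2$, $s>n/2$. In the asymptotically hyperbolic case, Gicquaud \cite{Gicquaud} studied linearization stability. Huang, Jang and Martin \cite{HJM} deduced the surjectivity of the linearized scalar curvature on H\"older spaces, for decay rates below $n$, from the growth of static potentials; the same growth fixes our critical weight. Much less is known globally. Gicquaud and Gl\"ockle \cite{GG} recently found non-trivial homotopy groups in the space of vacuum data on certain closed manifolds, with $\Lambda=0$, and pointed out that these rule out a global chart. Theorem \ref{thm:global} shows that in our setting a global chart exists. We know of no earlier determination of the homotopy type of the full set of vacuum data in a dimension $n\ge3$.

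Instead of studying the kernel of the adjoint, we build a right inverse of $D\PH$ by moving the source to infinity step by step. Each step uses the operator of Bogovski\u{\i} \cite{Bog,CM}. Operators of this type were developed for the constraints by Mao, Oh and Tao \cite{MOT} (see also \cite{IMOT}), and near hyperbolic space in \cite{CCN,Martinian}. Our right inverse is controlled by the $W^{1,q}\times L^{q}$ size of the data alone, with $q>n$, so it tolerates fast oscillations. To contract a sphere of vacuum data, we fill it with a disc of data of positive energy, and then replace the matter by short gravitational waves. That such waves imitate null dust goes back to Choquet-Bruhat \cite{CB} and Burnett \cite{Burnett}, and Touati \cite{T1,T2} constructed oscillating solutions of the constraints. The passage from an inequality to an equation follows the pattern of Nash \cite{Nash}. Lohkamp's theorem on negative scalar curvature \cite{Lohkamp} is a Riemannian analogue of our conclusion.

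\section{Notations and conventions}

Throughout, $n\ge3$. For a metric $g$ we write $\nabla$, $\Delta=\tr_g\nabla^2$, $R(g)$ and $\sqrt g$ for its connection, Laplacian, scalar curvature and volume density. Constants $c,C>0$ may always depend on the background and on the exponents fixed in this section.

\subsection{Conformally compact manifold}
Let $\m$ be the interior of a smooth compact connected $n$-manifold $\bar\m$ with non-empty boundary $\partial_\infty\m$, and let $\rho$ be a smooth defining function. The background metric is $\gz=\rho^{-2}\hz$, where $\hz$ is a smooth metric on $\bar\m$ with $|d\rho|_{\hz}=1$ on $\partial_\infty\m$.

Let $\Hn=\{(y,t)\in\R^{n-1}\times\,]0,\infty[\}$ carry the metric $b=t^{-2}(dy^2+dt^2)$. We use M\"obius charts, as in \cite{Lee}. The gradient lines of $\rho$ identify a collar with $\partial_\infty\m\times[0,\rho_0[$. For a point $a=(a',\rho(a))$ of $\m$ in the collar, set
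\[
\Psi_a(y,t)=\big(\exp_{a'}(\rho(a)y),\,\rho(a)t\big),
\]
where the exponential map is that of $\hz|_{\partial_\infty\m}$, in any orthonormal frame. On each compact subset of $\Hn$, $\Psi_a$ is an embedding for small $\rho(a)$, and
\begin{equation}\label{mobius}
\Psi_a^*\gz\longrightarrow b\quad\text{in }C^\infty,\text{ uniformly as }\rho(a)\to0 .
\end{equation}

In particular $\gz$ has bounded geometry. Fix $r_0\le1/20$, smaller than a tenth of the injectivity radius, and a maximal $r_0$-separated set $(a_j)_{j\ge1}$. Put $\rho_j=\rho(a_j)$, and give the balls $B_j=B(a_j,2r_0)$ normal coordinates. Choose $\chi_j\in C_c^\infty(B(a_j,3r_0/2))$, non-negative, with uniformly bounded derivatives and $\sum\chi_j^2=1$. The $B_j$ have bounded overlap, and
\begin{equation}\label{sum}
\textstyle\sum_j\rho_j^{\gamma}<\infty\iff\gamma>n-1 .
\end{equation}

\subsection{Sobolev weighted spaces}
For $\sigma\in\R$ and $1<p<\infty$, $H^{\sigma,p}$ is the Bessel potential space, defined on a ball by restriction. The space $H^{\sigma,p}_\delta$ of tensor fields or densities on $\m$ has the norm
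\[
\Big(\sum_j\rho_j^{p\delta}\,\|u\|^p_{H^{\sigma,p}(B_j)}\Big)^{1/p}.
\]
It is separable, $C_c^\infty$ is dense in it, and it is a Hilbert space for $p=2$. For $\sigma\in\mathbb N$ it is the space $W^{\sigma,p}_\delta$ of \cite{DF}, so negative weights mean decay. We fix
\begin{equation}\label{exponents}
1<p<\infty,\qquad s\ge1,\qquad s>\frac np,\qquad\delta\le0,\qquad\text{and set}\quad\delta_c=\frac{n-1}p-n .
\end{equation}
For $s\le n/p$ or $\delta>0$ the space $H^{s,p}_\delta$ contains unbounded tensors, and positivity of the metric would not be an open condition.

\subsection{The phase space and its two norms}\label{sec:norms}
Fix $\tau\in\R$ and put $2\Lambda=n(n-1)(\tau^2-1)$. Data are pairs $x=(g,\pi)$, where $\pi^{ij}=(K^{ij}-\tr_gK\,g^{ij})\sqrt g$ and $K$ is the second fundamental form. The background $\xz=(\gz,\piz)$ has $K=\tau\gz$. A \emph{variation} is a difference $v=(h,\varpi)$ of two such pairs. A \emph{source} is a pair $f=(f_0,f_1)$ made of a density and a $1$-form density. The spaces of variations, sources and data are
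\[
\X=H^{s,p}_\delta\times H^{s-1,p}_\delta,\qquad\Y=H^{s-2,p}_\delta,\qquad\F=\{x\in\xz+\X:\ g>0\}.
\]
The set $\F$ is open and convex.

Fix $q$ with $q\ge p$, $q>n$ and $1-n/q\le s-n/p$. One can take $q=p$ if $p>n$, and $q$ close to $n$ otherwise. On a coordinate ball we set
\begin{align*}
|v|_\hi&=\|h\|_{H^{s,p}}+\|\varpi\|_{H^{s-1,p}},&|f|_\hi&=\|f\|_{H^{s-2,p}},\\
|v|_\lo&=\|h\|_{H^{1,q}}+\|\varpi\|_{L^{q}},&|f|_\lo&=\|f\|_{H^{-1,q}}.
\end{align*}
An extra index $j$ means that the ball is $B_j$. The global norms $\|\cdot\|_\hi$ and $\|\cdot\|_\lo$ are the $\ell^p$ norms of $(\rho_j^\delta|\cdot|_{\hi,j})_j$ and $(\rho_j^\delta|\cdot|_{\lo,j})_j$. The first one defines the topology. From $\delta\le0$ and the Sobolev embedding,
\begin{equation}\label{sup}
\sup_j|\cdot|_{\hi,j}\le C\|\cdot\|_\hi,\qquad\sup_j|\cdot|_{\lo,j}\le C\|\cdot\|_\lo\le C'\|\cdot\|_\hi .
\end{equation}

When $\delta>\delta_c$ we also need a \emph{regular variant} $\hat\X,\hat\Y,\hat\F$ of these spaces. Choose
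\begin{equation}\label{beta}
\tfrac{n-1}p-\delta<\beta<n .
\end{equation}
Replace $s$ by $\lceil s\rceil+n+3$ in $|\cdot|_\hi$, put $\|\cdot\|_\hi=\sup_j\rho_j^{-\beta}|\cdot|_{\hi,j}$, and keep the same low norm. By \eqref{sum}, the inclusions $\hat\X\subset\X$ and $\hat\Y\subset\Y$ are continuous, and \eqref{sup} still holds. Sections \ref{sec:prelim} to \ref{sec:inverse} are written so as to cover both $(\X,\Y,\F)$ and the regular variant.

\section{Preliminary analysis}\label{sec:prelim}

\begin{lemma}\label{lem:products}
On a Euclidean ball,
\begin{align}
\|uv\|_{H^{s,p}}&\le C\big(\|u\|_{H^{1,q}}\|v\|_{H^{s,p}}+\|u\|_{H^{s,p}}\|v\|_{H^{1,q}}\big),\label{p1}\\
\|uv\|_{H^{s-1,p}}&\le C\big(\|u\|_{H^{1,q}}\|v\|_{H^{s-1,p}}+\|u\|_{H^{s,p}}\|v\|_{L^q}\big),\label{p2}\\
\|uv\|_{H^{s-2,p}}&\le C\big(\|u\|_{L^q}\|v\|_{H^{s-1,p}}+\|u\|_{H^{s-1,p}}\|v\|_{L^q}\big).\label{p3}
\end{align}
The same holds with $(s,p)$ replaced by $(1,q)$.
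\end{lemma}
\begin{pf}
A universal extension operator reduces the question to $\R^n$. With $\mathcal J=(1-\Delta)^{1/2}$, the Kato--Ponce inequality \cite{GO} reads
\[
\|\mathcal J^\sigma(uv)\|_{L^p}\le C\big(\|u\|_{L^{p_1}}\|\mathcal J^\sigma v\|_{L^{q_1}}+\|\mathcal J^\sigma u\|_{L^{p_2}}\|v\|_{L^{q_2}}\big)
\]
for $\sigma\ge0$, $1<p_i,q_i\le\infty$ and $1/p_i+1/q_i=1/p$. Let $1/r=1/p-1/q$. Since $q>n$, we have $H^{1,q}\subset L^\infty$ and $H^{1,p}\subset L^r$. This gives \eqref{p1}, \eqref{p2}, and \eqref{p3} for $s\ge2$.

Let $1\le s<2$. Then $p>n/2$, so $1/r_1:=1/p+1/q<3/n\le1$. Multiplication by $u\in L^q$ maps $H^{1,p}$ to $L^p$, and $L^p$ to $L^{r_1}\subset H^{-1,p}$. Interpolation gives \eqref{p3}. The last assertion is a special case, as $(1,q)$ satisfies \eqref{exponents}.
\end{pf}

We also use Moser's estimate $\|F(u)\|_{H^{s,p}}\le C(F,\|u\|_{L^\infty})(1+\|u\|_{H^{s,p}})$ for smooth $F$ \cite[Ch.~13]{Taylor}. With \eqref{p1} and Taylor's formula, it shows that $u\mapsto F(u)$ is smooth on $H^{s,p}$ of a ball.

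The following device records estimates whose leading constant ignores the high norm of the coefficients. A \emph{family} is a continuous map defined on a compact metric space $Z$. For data, continuity refers to the high norm; for operators, to the corresponding operator norm. For $\eta>0$ the norm
\[
\|\cdot\|_\eta=\|\cdot\|_\lo+\eta\|\cdot\|_\hi
\]
is equivalent to the high norm. For a family $T=(T_z)$ of operators, set
\[
\tn T=\limsup_{\eta\to0}\ \sup_{z\in Z}\|T_z\|_\eta .
\]
We use the same notation with the local norms. This quantity is subadditive and submultiplicative, and it has the following two properties.
\begin{itemize}
\item If $\|T_zf\|_\lo\le C\|f\|_\lo$ and $\|T_zf\|_\hi\le C\|f\|_\hi+C'\|f\|_\lo$, then $\tn T\le C$, whatever $C'$ is. Indeed $\|T_z\|_\eta\le C+\eta C'$.
\item If $\tn T\le1/2$, then $(I+T_z)^{-1}$ exists, is a family, and $\tn{(I+T)^{-1}}\le2$. This is the Neumann series for $\|\cdot\|_\eta$ with $\eta$ small.
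\end{itemize}

\section{The divergence type operators}

We work in the space form of curvature $-\kappa$, $\kappa\in\{0,1\}$, with metric $g_\kappa$. For $\kappa=1$ we use the Klein model, where geodesics are straight. Let $D$ be a closed coordinate ball and $\Kc\supset D$ a compact convex set. For $A\subset\Kc$, let $A^D$ be the union of the convex hulls of $\{a\}\cup D$, $a\in A$. Note that $(A^D)^D=A^D$. Results like the next one are known \cite{MOT,CCN,IMOT}. We give a proof because we need the precise supports.

\begin{lemma}\label{lem:bog}
There are linear operators $f\mapsto H$ on scalar distributions supported in $\Kc$, and $f\mapsto W$ on vector distributions supported in $\Kc$, with the following properties. The tensors $H$, $W$ are symmetric and supported in $(\supp f)^D$. For all $\sigma\in\R$ and $1<p<\infty$, the operators are bounded from $H^{\sigma,p}$ to $H^{\sigma+2,p}$ and to $H^{\sigma+1,p}$ respectively. Moreover:
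\begin{itemize}
\item $\dv\dv H-\kappa\tr H=f$ if $f$ annihilates the solutions of $\nabla^2N=\kappa Ng_\kappa$;
\item $\dv W=f$ if $f$ annihilates the Killing fields.
\end{itemize}
\end{lemma}
\begin{pf}
Let $\kappa=0$. The Bogovski\u{\i} operator $(T^1,\dots,T^n)$ attached to $D$ satisfies $\partial_iT^iu=u$ when $\int u=0$, and $\supp T^iu\subset(\supp u)^D$. It is pseudodifferential of order $-1$, and so gains one derivative in every $H^{\sigma,p}$ \cite{CM}. If $\int u=0$, then $\int T^iu=-\int y^iu$. Hence $H^{ij}=T^{(i}T^{j)}f$ solves the first problem.

For the second, set $A^{ij}=T^jf^i$. Then $\partial_jA^{ij}=f^i$, and $\int A^{[ij]}=0$ because $f$ annihilates rotations. So $A^{[ij]}=\partial_kG^{ijk}$, where $G^{ijk}=T^kA^{[ij]}$ is skew in $i,j$. The symmetric tensor
\[
W^{ij}=A^{(ij)}+\partial_k\big(G^{ikj}+G^{jki}\big)
\]
satisfies $\partial_jW^{ij}=\partial_jA^{(ij)}+\partial_kA^{[ik]}=f^i$.

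For $\kappa=1$ we use the classical projective invariance of these equations. Put $V=(1-|y|^2)^{-1/2}$. The volume density is $V^{n+1}$, and $\Gamma^k_{ij}=\delta^k_i\partial_j\ln V+\delta^k_j\partial_i\ln V$. It follows that
\[
(\nabla^2-g_1)(Vu)=V\partial^2u,\qquad\nabla_{(i}(V^2Y)_{j)}=V^2\partial_{(i}Y_{j)},
\]
and, by duality,
\[
V^{n+2}(\dv\dv H-\tr H)=\partial_i\partial_j(V^{n+2}H^{ij}),\qquad V^{n+3}\nabla_jW^{ij}=\partial_j(V^{n+3}W^{ij}).
\]
These identities turn the equations and the orthogonality conditions into the flat ones.
\end{pf}

\section{The constraint operator $\PH$}

As in \cite{DF}, $\PH(x)=(\mu,J)\sqrt g$, where
\[
\mu=R(g)-2\Lambda+Q(K),\qquad J=2(\dv K-d\tr K),\qquad Q(K)=(\tr K)^2-|K|^2 .
\]
In terms of $\check K=K-\tau g$,
\begin{equation}\label{checkK}
\mu=R(g)+n(n-1)+2(n-1)\tau\tr\check K+Q(\check K),\qquad J=2(\dv\check K-d\tr\check K).
\end{equation}
In any coordinates,
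\begin{equation}\label{explicit}
\begin{aligned}
\mu\sqrt g&=\partial_k\big[\sqrt g\,(g^{ik}g^{jl}-g^{ij}g^{kl})\partial_lg_{ij}\big]+\sqrt g\,g^{ij}\big(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl}\big)\\
&\quad-\big(|\pi|^2-\tfrac1{n-1}(\tr\pi)^2\big)/\sqrt g-2\Lambda\sqrt g,\\
J_i\sqrt g&=2\partial_k(g_{ij}\pi^{jk})-\pi^{jk}\partial_ig_{jk}.
\end{aligned}
\end{equation}
Write $x'=(\partial g,\pi)$, and $v'=(\partial h,\varpi)$ for a variation. Then
\begin{equation}\label{structure}
\PH(x)=\partial_k\big(\mathsf A^k(g)x'\big)+\mathsf B(g)(x',x')-2\Lambda(\sqrt g,0),
\end{equation}
where $\mathsf A^k(g)$ is linear, $\mathsf B(g)$ is symmetric bilinear, and both are smooth functions of the matrix $g$. This formula defines $\PH$ at our regularity.

\begin{lemma}\label{lem:tame}
On a Euclidean ball, $\PH$ is smooth for the high norms on the set of data with $g$ uniformly positive. Suppose $g\ge A^{-1}\mathrm{Id}$, $|x|_\lo\le A$ and $|\Lambda|\le A$. Then each derivative of $\PH$ at $x$ is bounded in terms of $A$ and $|x|_\hi$. Moreover, with $C=C(A)$,
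\begin{gather*}
|D\PH(x)v|_\lo\le C|v|_\lo,\qquad|D^2\PH(x)(v,w)|_\lo\le C|v|_\lo|w|_\lo,\\
|D^2\PH(x)(v,w)|_\hi\le C\big(|v|_\lo|w|_\hi+|v|_\hi|w|_\lo+|x|_\hi|v|_\lo|w|_\lo\big).
\end{gather*}
\end{lemma}
\begin{pf}
Smoothness follows from \eqref{structure}, Lemma \ref{lem:products} and Moser's estimate. Each derivative is a sum of terms $\partial(Pu_1)$, $Pu_1u_2$ and $\Lambda P$. Here $P$ is a product of a smooth function of $g$ with metric components of the variations, and $u_1,u_2$ are among $x',v',w',\dots$ We estimate $P$ by \eqref{p1}, then $Pu_1$ by \eqref{p2}, then $(Pu_1)u_2$ by \eqref{p3}. In each resulting product only one factor carries a high norm. The case $(s,p)=(1,q)$ gives the low estimates.
\end{pf}

\begin{definition}
A subset of $\F$ is \emph{controlled} if it lies in a set
\[
\Bc=\{x\in\F:\ g\ge A^{-1}\gz,\ \ |x-\xz|_{\lo,j}\le e_j\text{ for all }j\},
\]
where $A\ge1$ and $(e_j)$ is a positive sequence tending to $0$.
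\end{definition}
The letter $\Bc$ always denotes a set of this form. It is convex and contains $\xz$. Every subset of $\F$ which is compact for the low norm is controlled.

\begin{proposition}\label{prop:smooth}
The map $\PH:\F\to\PH(\xz)+\Y$ is smooth. For each $\Bc$ there are $c,C>0$ with the following properties.
\begin{enumerate}
\item[(a)] $\|\PH(x)-\PH(\tilde x)\|_\lo\le C\|x-\tilde x\|_\lo$ for $x,\tilde x\in\Bc$.
\item[(b)] For a family $(x_z)$ in $\Bc$, and on variations supported in a closed set $E$,
\[
\tn{D\PH(x_z)-D\PH(\xz)}\le C\sup\{e_j:\ B_j\cap E\ne\emptyset\}.
\]
\item[(c)] If $x\in\xz+\X$ is at low distance at most $c$ from $\Bc$, then $x\in\F$. If also $\eta\|x-\xz\|_\hi\le2$, then $\|D^2\PH(x)(v,w)\|_\eta\le C\|v\|_\eta\|w\|_\eta$.
\end{enumerate}
\end{proposition}
\begin{pf}
Lemma \ref{lem:tame} holds uniformly on the balls $B_j$. In each product we put the weight on one factor and bound the others by \eqref{sup}. This gives (a), and with Taylor's formula it gives smoothness.

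Since $|x|_{\hi,j}\le C+|x-\xz|_{\hi,j}$, for $x$ near $\Bc$ we have
\[
|D^2\PH(x)(v,w)|_{\hi,j}\le C\big(|v|_{\lo,j}|w|_{\hi,j}+|v|_{\hi,j}\|w\|_\lo+|x-\xz|_{\hi,j}|v|_{\lo,j}\|w\|_\lo\big).
\]
Together with the low estimate and $H^{1,q}\subset L^\infty$, this gives (c). For (b), take $v=x_z-\xz$ and integrate along the segment from $\xz$ to $x_z$. The last two terms contribute $C'\|w\|_\lo$, which does not affect $\tn\cdot$.
\end{pf}

\section{The linearization of $\PH$ at the model data}

We first take $\Lambda=0$ and constant data $(\gamma,0)$ on $\R^n$. By \eqref{explicit} the linearization is
\[
P_\gamma(h,\varpi)=\big(\sqrt\gamma\,(\gamma^{ik}\gamma^{jl}-\gamma^{ij}\gamma^{kl})\partial_k\partial_lh_{ij},\ 2\gamma_{ij}\partial_k\varpi^{jk}\big).
\]

\begin{lemma}\label{lem:flat}
On sources supported in $\{|y|\le1\}$ there are operators $S_\gamma,\Pi_\gamma$ with $P_\gamma S_\gamma=I-\Pi_\gamma$, such that $\supp S_\gamma f\subset\{|y|\le1\}$ and $\supp\Pi_\gamma f\subset\{|y|\le1/2\}$. They are bounded, and continuous in $\gamma$, for the low norms and for the high norms.
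\end{lemma}
\begin{pf}
Up to constant invertible matrices depending smoothly on $\gamma$, $P_\gamma$ is the operator $(H,W)\mapsto(\partial_i\partial_jH^{ij},\partial_jW^{ij})$. For that operator, take a basis $(\xi_\alpha)$ of the pairs (affine function, Killing field), and smooth sources $\phi_\alpha$ dual to it and supported in $\{|y|\le1/2\}$. Put $\Pi f=\sum\langle f,\xi_\alpha\rangle\phi_\alpha$ and apply Lemma \ref{lem:bog} to $f-\Pi f$.
\end{pf}

Next we take the data $(b,K=\tau b)$ on $\Hn$. Let $H=h-(\tr h)b$, and let $W$ be the variation of $2(\check K-(\tr\check K)g)$. The change of unknowns $(h,\varpi)\mapsto(H,W)$ is a triangular parallel isomorphism. By \eqref{checkK} the linearization is
\begin{equation}\label{Pb}
P_b(h,\varpi)=\big(\dv\dv H-\tr H-\tau\tr W,\ \dv W\big)\sqrt b .
\end{equation}
We pair sources with lapse-shifts by $\langle f,(N,X)\rangle=\int Nf_0+f_1(X)$. The kernel of the formal adjoint $P_b^*$ is the finite dimensional space of KIDs
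\[
\mathfrak k=\{(N,Y-\tau\nabla N):\ \nabla^2N=Nb,\ Y\text{ Killing}\}.
\]
For $0<\theta\le1/8$, consider the subsets of the half-space
\[
U=\{|y|\le\tfrac14,\ \tfrac34\le t\le2\},\qquad\Sigma_\theta=\{|y|\le\tfrac14,\ \theta\le t\le2\theta\}.
\]
The next lemma moves a source from $U$ to $\Sigma_\theta$ and multiplies its size by $\theta^n$.

\begin{lemma}\label{lem:hyp}
There are a compact set $\Kc_\theta\subset\Hn$ and operators $S_\theta,\Pi_\theta$, defined on sources supported in $U$, such that $P_bS_\theta=I-\Pi_\theta$ and:
\begin{enumerate}
\item[(a)] $\Pi_\theta f$ is smooth, supported in $\Sigma_\theta$, and $|\nabla^k\Pi_\theta f|_b\le C_k\theta^n|f|_\lo$ for all $k$, with $C_k$ independent of $\theta$;
\item[(b)] $S_\theta$ is bounded for the low norms and for the high norms;
\item[(c)] $\supp S_\theta f\subset\Kc_\theta\cap\{t\le\max_{\supp f}t\}$.
\end{enumerate}
\end{lemma}
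\begin{pf}
Let $\xi=(N,X)\in\mathfrak k$, with $X=Y-\tau\nabla N$. Then $tN=c_0+c_1\cdot y+c_2(|y|^2+t^2)$, and the Euclidean components of $Y$ and $\nabla N$ are polynomials. So $\bar\xi=(tN,X^1,\dots,X^n)$ is polynomial and $|\xi|_b=t^{-1}|\bar\xi|$. Also $|\nabla^k\xi|_b\le C_kt^{-1}$ for bounded $(y,t)$.

Suppose $\bar\xi(y,0)$ vanishes on an open set. Then $N=0$. Hence $Y$ is a Killing field inducing the zero conformal field at infinity, and $Y=0$.

Fix a basis $(\xi_\alpha)$ of $\mathfrak k$ and a smooth $\zeta\ge0$, $\zeta\not\equiv0$, supported in $\{|y|\le1/4,\ 1\le t\le2\}$. The functions $\zeta_\theta(y,t)=\zeta(y,t/\theta)$ have covariant derivatives bounded independently of $\theta$. The Gram matrix $G_{\alpha\alpha'}=\int\zeta_\theta\,\langle\xi_\alpha,\xi_{\alpha'}\rangle_b\sqrt b$ satisfies
\[
\theta^{n+1}G_{\alpha\alpha'}=\int\zeta(y,t)\,t^{-n-2}\,\bar\xi_\alpha(y,\theta t)\cdot\bar\xi_{\alpha'}(y,\theta t)\,dy\,dt .
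\]
The right side is continuous and positive definite for $\theta\in[0,1/8]$; at $\theta=0$ this is the previous paragraph. So $G^{-1}=O(\theta^{n+1})$. The sources
\[
\phi_\alpha=\sum_{\alpha'}(G^{-1})_{\alpha\alpha'}\,\zeta_\theta\,\xi_{\alpha'}^\flat\sqrt b
\]
are dual to the $\xi_\alpha$, and they are $O(\theta^n)$ with all covariant derivatives. Thus $\Pi_\theta f=\sum\langle f,\xi_\alpha\rangle\phi_\alpha$ satisfies (a).

Choose $D$ inside $\{|(y,t)|\le1/2\}$, and let $\Kc_\theta$ be the geodesic convex hull of $U\cup\Sigma_\theta\cup D$. The source $f-\Pi_\theta f=(\tilde f_0,\tilde f_1)\sqrt b$ annihilates $\mathfrak k$. Lemma \ref{lem:bog} gives $W$ with $\dv W=\tilde f_1$. If $\nabla^2N=Nb$, then
\[
\int N(\tilde f_0+\tau\tr W)\sqrt b=\int\big(N\tilde f_0-\tau\tilde f_1(\nabla N)\big)\sqrt b=0 .
\]
So Lemma \ref{lem:bog} also gives $H$ with $\dv\dv H-\tr H=\tilde f_0+\tau\tr W$. By \eqref{Pb}, this defines $S_\theta f$, and (b) holds.

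For $(y_0,t_0)\in U$, the half-ball $\{|(y-y_0,t)|\le t_0\}$ is geodesically convex. It contains $(y_0,t_0)$, $D$ and $\Sigma_\theta$, and it lies in $\{t\le t_0\}$. The support of $S_\theta f$ lies in the union of these half-balls over $(y_0,t_0)\in\supp f$, which gives (c).
\end{pf}

\section{A right inverse of $D\PH$}\label{sec:inverse}

In this section $\delta_c<\delta\le0$. We fix a set $\Bc$, and $(x_z)$ is any family in $\Bc$. All constants and radii may depend on $\Bc$, \emph{but not on the family}.

\begin{lemma}\label{lem:far}
There are $\rho_*>0$ and $C$ with the following property. On the closed subspace $\Y_E$ of sources supported in $E=\{\rho\le\rho_*\}$, there is a family $S^\infty_z:\Y_E\to\X$ with $D\PH(x_z)S_z^\infty=I$ and $\tn{S^\infty}\le C$.
\end{lemma}
\begin{pf}
We choose first $\theta$, then $\rho_*$. Write $\Psi_j=\Psi_{a_j}$. For $f\in\Y_E$ and $\rho_*$ small, each non-zero $\Psi_j^*(\chi_j^2f)$ is supported in $U$. Set
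\[
Sf=\sum_j\Psi_{j*}S_\theta\Psi_j^*(\chi_j^2f),\qquad\Pi f=\sum_j\Psi_{j*}\Pi_\theta\Psi_j^*(\chi_j^2f).
\]
Since $\rho\circ\Psi_j=\rho_jt$, Lemma \ref{lem:hyp} shows that $Sf$ and $\Pi f$ are supported in $E$. The sets $\Psi_j(\Kc_\theta)$ have diameter and overlap bounded in terms of $\theta$. So $S$ is bounded for both norms by a constant $C_\theta$ independent of small $\rho_*$.

We now estimate $\Pi$. The constants in this estimate do not depend on $\theta$, provided $\rho_*$ is small enough in terms of $\theta$. Write $j\to i$ if $B_i$ meets $\Psi_j(\Sigma_\theta)$. In that case $\rho_i$ is comparable to $\theta\rho_j$, and the projections of $a_i$ and $a_j$ to $\partial_\infty\m$ are at distance at most $C\rho_j$.
\begin{itemize}
\item For fixed $i$, the points $a_j$ with $j\to i$ therefore lie in a set of bounded $\gz$-diameter. There are at most $C$ of them.
\item For fixed $j$, there are at most $C\theta^{1-n}$ indices $i$ with $j\to i$, because the $1$-neighbourhood of $\Sigma_\theta$ has volume $O(\theta^{1-n})$.
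\end{itemize}
By Lemma \ref{lem:hyp}(a), for either local norm,
\[
|\Pi f|_i\le C\theta^n\sum_{j\to i}|f|_j .
\]
Consequently
\[
\sum_i\big(\rho_i^\delta|\Pi f|_i\big)^p\le C\theta^{(n+\delta)p+1-n}\sum_j\big(\rho_j^\delta|f|_j\big)^p,\qquad
\sup_i\rho_i^{-\beta}|\Pi f|_i\le C\theta^{n-\beta}\sup_j\rho_j^{-\beta}|f|_j .
\]
The exponents $(n+\delta)p+1-n=p(\delta-\delta_c)$ and $n-\beta$ are positive. We fix $\theta$ so that $\tn\Pi\le1/6$.

We have $D\PH(x_z)S=I-\Pi+G+G'_z$, where
\[
Gf=\sum_j\Psi_{j*}\big(D\PH(\Psi_j^*\xz)-P_b\big)S_\theta\Psi_j^*(\chi_j^2f),\qquad G_z'=\big(D\PH(x_z)-D\PH(\xz)\big)S .
\]
All these operators preserve $\Y_E$. For $\rho_*$ small, $\tn G\le1/6$ by \eqref{mobius}, and $\tn{G'}\le1/6$ by Proposition \ref{prop:smooth}(b). We take $S_z^\infty=S(I-\Pi+G+G_z')^{-1}$.
\end{pf}

\begin{lemma}\label{lem:near}
There is $r>0$ with the following property. For each $a\in\m$ there are families $S_z^a$ and $\Pi_z^a$, defined on sources supported in $\bar B(a,r)$ and with values in $\X$ and $\Y$, such that
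\[
f=D\PH(x_z)S_z^af+\Pi_z^af,\qquad\supp\Pi_z^af\subset\bar B(a,r/2),\qquad\tn{S^a}+\tn{\Pi^a}\le C(a).
\]
\end{lemma}
\begin{pf}
In $\gz$-normal coordinates at $a$, set $x^r(y)=(g(ry),r\pi(ry))$. Let $\PH^r$ be the constraint operator with cosmological constant $r^2\Lambda$. By \eqref{structure}, $\PH^r(x^r)(y)=r^2\PH(x)(ry)$.

The matrices $\gamma_z=g_z(a)$ stay in a compact set of positive matrices determined by $\Bc$. On $\{|y|<2\}$, scaling and Morrey's inequality give $|x_z^r-(\gamma_z,0)|_\lo\le Cr^{1-n/q}$. Integrating the estimates of Lemma \ref{lem:tame} along a segment, we get
\[
\tn{D\PH^r(x_z^r)-P_{\gamma_z}}\le C(r^{1-n/q}+r^2).
\]
So $G_z=(D\PH^r(x_z^r)-P_{\gamma_z})S_{\gamma_z}$ satisfies $\tn G\le1/2$ for a small $r$ independent of $a$. It preserves the sources supported in the closed unit ball, and by Lemma \ref{lem:flat}
\[
D\PH^r(x_z^r)S_{\gamma_z}+\Pi_{\gamma_z}=I+G_z .
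\]
Compose on the right with $(I+G_z)^{-1}$ and scale back.
\end{pf}

\begin{proposition}\label{prop:inverse}
There is a family $S_z:\Y\to\X$ with $D\PH(x_z)S_z=I$ and $\tn S\le C_0$, where $C_0>0$ depends only on $\Bc$.
\end{proposition}
\begin{pf}
A fixed finite partition of unity splits $f$ into a source supported in $E$ and sources supported in balls $B(a,r)$. Since $\m$ is connected, each centre $a$ starts a finite chain of points, with steps of length at most $r/2$, whose last ball of radius $r$ lies in $E$. Apply Lemma \ref{lem:near} along the chain: the remainder at one point is supported in the closed ball of radius $r$ about the next. Lemma \ref{lem:far} removes the final remainders and the source supported in $E$. The partition and the chains depend only on $r$ and $\rho_*$.
\end{pf}

Here is the nonlinear form of this estimate. Smallness is required only in the low norm, but the correction lies in $\X$. We write $\Cc=\{x\in\F:\PH(x)=0\}$.

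\begin{proposition}\label{prop:correct}
Assume $\PH(\xz)\in\Y$. There are $\varepsilon_0>0$ and $C$, depending only on $\Bc$, with the following property. If $\varepsilon:=\sup_z\|\PH(x_z)\|_\lo\le\varepsilon_0$, there is a family $(\tilde x_z)$ in $\Cc$ such that $\|\tilde x_z-x_z\|_\lo\le C\varepsilon$, and $\tilde x_z=x_z$ whenever $\PH(x_z)=0$.
\end{proposition}
\begin{pf}
We may assume $\varepsilon>0$. As $Z$ is compact, we can choose $\eta$ so small that, for all $z$,
\[
\|S_z\|_\eta\le2C_0,\qquad\eta\|x_z-\xz\|_\hi\le1,\qquad\|\PH(x_z)\|_\eta\le2\varepsilon .
\]
On the ball $\|w\|_\eta\le8C_0\varepsilon$ of $\X$, consider
\[
w\longmapsto-S_z\big(\PH(x_z+w)-D\PH(x_z)w\big).
\]
The image of $0$ has norm at most $4C_0\varepsilon$. For small $\varepsilon_0$, Proposition \ref{prop:smooth}(c) applies and bounds the Lipschitz constant by $16C_0^2C\varepsilon\le1/2$. So the map is a contraction of the ball. Its fixed point $w_z$ is continuous in $z$, and it vanishes when $\PH(x_z)=0$. Applying $D\PH(x_z)$ to the fixed point equation gives $\PH(x_z+w_z)=0$.
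\end{pf}

\section{The submanifold structure}

\begin{theorem}\label{thm:local}
Let $n\ge3$, $\tau\in\R$, $1<p<\infty$, $s\ge1$, $s>n/p$ and $\delta_c=\frac{n-1}p-n$.
\begin{enumerate}
\item[(i)] If $\delta_c<\delta\le0$, then $D\PH(x):\X\to\Y$ has a bounded right inverse at every $x\in\F$. Every level set of $\PH$ is a closed smooth split submanifold of $\F$, with tangent spaces $\ker D\PH(x)$. For $p=2$ it is a Hilbert submanifold.
\item[(ii)] If $\delta=\delta_c$, then $D\PH(x)$ is surjective at no $x\in\F$.
\item[(iii)] If $\delta<\delta_c$ and $(\m,\gz)$ is hyperbolic space, then $D\PH(\xz)$ is not surjective.
\end{enumerate}
\end{theorem}
The main theorem of \cite{DF} is the case $n=3$, $s=p=2$, $-2<\delta<-1$ of (i).
\medskip

\begin{pf}
(i) Apply Proposition \ref{prop:inverse} to a one-point family. If $S$ is the right inverse, $I-S\,D\PH(x)$ is a bounded projection onto the kernel. The implicit function theorem concludes.

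(ii) Let $\xi=(t^{-1},-\tau\nabla t^{-1})\in\mathfrak k$. It is $O(t^{-1})$ on $\Hn$ with all covariant derivatives. Fix $\zeta\in C_c^\infty(]-1,1[)$ equal to $1$ near $0$. For $\ell\ge1$ set
\[
\omega=\zeta(\ell^{-1}\ln t)\,\zeta(e^{-2\ell}|y|),\qquad f=(\omega t^n\sqrt b,0),\qquad m=\ell e^{2(n-1)\ell}.
\]
The constants below do not depend on $\ell$. The support of $\omega$ has measure at most $Cm$ for $dy\,dt/t$, and $\langle f,\omega\xi\rangle=\int\omega^2dy\,dt/t\ge cm$. The covariant derivatives of $\omega$ of positive order are $O(1/\ell)$, so $|P_b^*(\omega\xi)|_b\le C/(\ell t)$. With $p'=p/(p-1)$, the equality $\delta=\delta_c$ means
\begin{equation}\label{critical}
(n+\delta)p=n-1=-(1+\delta)p' .
\end{equation}

Suppose $D\PH(x)$ is surjective. Fix $\ell$ and let $\rho(a)\to0$. By \eqref{mobius} and \eqref{critical}, the source $\rho(a)^{-\delta}\Psi_{a*}f$ eventually has norm at most $Cm^{1/p}$. By the open mapping theorem it equals $D\PH(x)v_a$, with $\|v_a\|_\hi\le Cm^{1/p}$. Near $\supp\omega$, the variation $w_a=\rho(a)^\delta\Psi_a^*v_a$ satisfies
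\[
D\PH(\Psi_a^*x)w_a=f,\qquad\int_{\supp\omega}|w_a|_b^p\,t^{p\delta}\sqrt b\le Cm .
\]
There $w_a$ stays bounded in the high norm, and $\Psi_a^*x$ tends to the model data in the high norm. So H\"older's inequality and \eqref{critical} give
\[
cm\le\langle w_a,P_b^*(\omega\xi)\rangle+o(1)\le Cm^{1/p}\,\ell^{-1}m^{1/p'}+o(1).
\]
This is false for $\ell$ large.

(iii) Let $N$ be the hyperbolic cosine of the distance to a point. The KID $\xi=(N,-\tau\nabla N)$ is $O(\rho^{-1})$ with all derivatives, and $-(1+\delta)p'>n-1$. By \eqref{sum}, $\xi$ defines a non-zero continuous form on $\Y$. It annihilates $D\PH(\xz)C_c^\infty$, hence the whole range.
\end{pf}

\section{Conformal and oscillating deformations}

From now on we assume
\begin{equation}\label{hyp}
\delta_c<\delta\le0\qquad\text{and}\qquad R(\gz)+n(n-1)\in L^p_\delta .
\end{equation}
For $p=2$ the second condition follows from the curvature assumption of \cite{DF} by taking traces. The function $R(\gz)+n(n-1)$ is smooth on $\bar\m$. By \eqref{hyp}, it vanishes at the boundary to an integer order greater than $\frac{n-1}p-\delta$. We fix $\beta$ in \eqref{beta} not exceeding this order, so that $\PH(\xz)\in\hat\Y\subset\Y$. For a family in $\hat\F$, the fields $g-\gz$, $\check K$, $\mu$ and $J$ are then of class $C^{\lceil s\rceil+1}$, and uniformly $O(\rho^\beta)$ with these derivatives.

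In the coordinates $(y^k)$ of the balls $B_j$, put
\[
L(g)=n\,\sup_{j,k}\ \sup_{B_j}\ |\partial_k|_g\,|dy^k|_g .
\]
This number is bounded on families and depends only on the conformal class of $g$.

\begin{definition}
Data $x\in\hat\F$ are \emph{dominated} if $\mu>L(g)|J|_g$ at every point of $\m$.
\end{definition}
This is a strong form of the dominant energy condition. The next lemma is the only place where the sign of $\Lambda$ is used.

\begin{lemma}\label{lem:conformal}
Let $\Lambda<0$, and let $(x_z)$ be a family in $\hat\F$. There are $T>0$ and a family $(x_{z,t})$ in $\hat\F$, $(z,t)\in Z\times[0,T]$, such that:
\begin{itemize}
\item $x_{z,0}=x_z$, and $x_{z,T}$ is dominated for every $z$;
\item if $\PH(x_z)=0$, then $x_{z,t}$ is dominated for every $t>0$.
\end{itemize}
\end{lemma}
\begin{pf}
Note that $|\tau|<1$. Let $L=\sup_zL(g_z)$. We drop the index $z$; all choices are uniform in it. As $0<\beta<n$, there is $\gamma\in\,]0,n[$ with $\beta(\beta-n+1)<n-\gamma$. Near infinity $\Delta\rho^\beta=(\beta(\beta-n+1)+o(1))\rho^\beta$. So in a neighbourhood of infinity,
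\begin{equation}\label{nearinf}
\Delta\rho^\beta\le(n-\gamma)\rho^\beta,\quad|d\rho^\beta|\le2\beta\rho^\beta,\quad2|\tr\check K|+2\beta L|\check K|\le\tfrac\gamma2,\quad\tau\tr K\ge0 .
\end{equation}
Choose a smooth $\chi:\m\to[0,1]$, supported in that neighbourhood and equal to $1$ near infinity, with
\begin{equation}\label{slow}
2(n-1)L|d\chi|\le|\Lambda| .
\end{equation}
A slowly varying function of $\ln\rho$ will do.

Let $F$ be smooth, concave and non-decreasing on $[0,\infty[$, with $F(\sigma)=\sigma$ near $0$ and $F=1$ on $[2,\infty[$. Put $\psi=F(A\rho^\beta)$, with $A$ so large that the interiors of $\{\psi=1\}$ and $\{\chi=1\}$ cover $\m$. Since $F''\le0$ and $0\le\sigma F'(\sigma)\le F(\sigma)$, \eqref{nearinf} gives
\begin{equation}\label{psi}
\Delta\psi\le(n-\gamma)\psi,\qquad|d\psi|\le2\beta\psi\qquad\text{on }\{\chi=1\}.
\end{equation}
Set $u=1+t\psi$ and $\Omega=u^{2/(n-2)}\ge1$, and define $x_{z,t}$ by
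\[
\tilde g=\Omega^2g,\qquad\tilde K=\Omega K+\tau\chi(\Omega^2-\Omega)g .
\]
This is a family in $\hat\F$, because $\psi=O(\rho^\beta)$ with all derivatives. We have
\begin{equation}\label{log}
\Omega^2-1\ge\tfrac4{n-2}\ln u\ge\tfrac4{n-2}\,\tfrac{u-1}u,\qquad\Omega^2-1\ge\Omega-1 .
\end{equation}
We claim that, with $c=\min(|\Lambda|,(n-1)\gamma/2)$,
\begin{equation}\label{gain}
\Omega^2\big(\tilde\mu-L|\tilde J|_{\tilde g}\big)\ge\mu-L|J|_g+c(\Omega^2-1).
\end{equation}

In the interior of $\{\psi=1\}$, $\Omega$ is constant and $\tilde K=\Omega(K+\varphi g)$ with $\varphi=\tau\chi(\Omega-1)$. Hence
\begin{align*}
\Omega^2\tilde\mu&=\mu+2|\Lambda|(\Omega^2-1)+2(n-1)\varphi\tr K+n(n-1)\varphi^2,\\
\Omega^2|\tilde J|_{\tilde g}&=|J-2(n-1)d\varphi|_g .
\end{align*}
Here $\varphi\tr K\ge0$ by \eqref{nearinf}, so \eqref{slow} gives \eqref{gain}.

In the interior of $\{\chi=1\}$ we have $\tilde K-\tau\tilde g=\Omega\check K$. By \eqref{checkK} and the conformal transformation laws,
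\begin{align*}
\Omega^2\tilde\mu&=\mu+n(n-1)(\Omega^2-1)-\tfrac{4(n-1)}{n-2}\,\tfrac{\Delta u}u+2(n-1)\tau(\Omega-1)\tr\check K,\\
\Omega^2|\tilde J|_{\tilde g}&=|J+2(n-1)\check K(\nabla\ln\Omega,\cdot)|_g .
\end{align*}
From \eqref{psi} and \eqref{log},
\[
\tfrac4{n-2}\,\tfrac{\Delta u}u\le(n-\gamma)(\Omega^2-1),\qquad|d\ln\Omega|\le\beta(\Omega^2-1).
\]
So \eqref{gain} holds there with the constant $(n-1)(\gamma-2|\tr\check K|-2\beta L|\check K|)$, which is at least $c$ by \eqref{nearinf}.

As $L(\tilde g)=L(g)\le L$, the second assertion follows from \eqref{gain}. In general $|\mu|+L|J|\le C\rho^\beta\le C'\psi$. Also $\ln(1+T\psi)\ge\psi\ln(1+T)$, by concavity. By \eqref{log}, the right side of \eqref{gain} is thus positive everywhere for $t=T$ large.
\end{pf}

We now remove the matter by adding transverse traceless waves.

\begin{lemma}\label{lem:waves}
Let $(x_z)$ be a family in $\hat\F$ and $Z_0\subset Z$ a closed set, possibly empty. Suppose that $\PH(x_z)=0$ for $z\in Z_0$, and that $x_z$ is dominated for $z\notin Z_0$. Then there is a set $\Bc\subset\F$ with the following property. For every $\varepsilon>0$ there is a family $(\bar x_z)$ in $\Bc$, equal to $(x_z)$ on $Z_0$, with $\sup_z\|\PH(\bar x_z)\|_\lo\le\varepsilon$.
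\end{lemma}
\begin{pf}
\emph{Cut-off.} The function $z\mapsto\sup_\m\rho^{-\beta}|\PH(x_z)|_{\gz}$ is continuous and vanishes on $Z_0$. Moreover $\sum\rho_j^{(\beta+\delta)p}<\infty$. So we can choose $\omega=\omega_1(z)\omega_2$ such that
\begin{equation}\label{cut}
\sup_z\|(1-\omega^2)\PH(x_z)\|_\lo\le\varepsilon/2 .
\end{equation}
Here $\omega_1:Z\to[0,1]$ is continuous and vanishes near $Z_0$, and $\omega_2\in C_c^\infty(\m,[0,1])$. We drop the index $z$.

\emph{Decomposition.} On $B_j$ write $J=\sum_kJ_{(k)}\,dy^k/|dy^k|_g$. For $z\notin Z_0$ we have $|J_{(k)}|\le L(g)|J|/n<\mu/n$. Number the triples $(j,k,\pm)$ such that $B_j$ meets $\supp\omega_2$ by $\alpha=1,\dots,\alpha_0$, and put
\[
u_\alpha=\pm y^k,\qquad\nu_\alpha=\frac{du_\alpha}{|du_\alpha|_g},\qquad c_\alpha=\omega\chi_j\sqrt{\tfrac12\big(\tfrac\mu n\pm J_{(k)}\big)} .
\]
Then
\begin{equation}\label{decomp}
\sum_\alpha c_\alpha^2\,(1,\nu_\alpha)=\omega^2(\mu,J).
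\end{equation}
The radicand is positive for $z\in\supp\omega_1$, so $c_\alpha\in C^{\lceil s\rceil+1}$ depends continuously on $z$.

Apply the Gram--Schmidt process for $g$ to $du_\alpha$ followed by the other coordinate differentials. This gives a coframe $\nu_\alpha,e^2,\dots,e^n$. As $n\ge3$, we can set $\Theta_\alpha=(e^2\otimes e^2-e^3\otimes e^3)/\sqrt2$. It satisfies
\begin{equation}\label{TT}
|\Theta_\alpha|=1,\qquad\tr\Theta_\alpha=0,\qquad\Theta_\alpha(\nu_\alpha^\sharp,\cdot)=0 .
\end{equation}

\emph{The waves.} For $\lambda$ large, define $\bar x=(\bar g,\bar\pi)$ by
\[
\bar g=g+\sum_\alpha\frac{2c_\alpha}{\lambda^\alpha|du_\alpha|_g}\,\Theta_\alpha\sin(\lambda^\alpha u_\alpha),\qquad
\bar\pi=\pi+\sum_\alpha c_\alpha\Theta_\alpha^\sharp\sqrt g\,\cos(\lambda^\alpha u_\alpha),
\]
where $\lambda^\alpha$ is the $\alpha$-th power of $\lambda$. This is a family in $\F$. It agrees with $x$ for $z\in Z_0$, and outside $\supp\omega_2$. Below, $O(1/\lambda)$ refers to the sup norm. It is uniform in $z$ but may depend on $\omega$. In any chart,
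\begin{equation}\label{jet}
\bar g=g+O(1/\lambda),\qquad\bar x'=x'+\sum_\alpha V_\alpha\cos(\lambda^\alpha u_\alpha)+O(1/\lambda),
\end{equation}
with $V_\alpha=c_\alpha(2\nu_\alpha\otimes\Theta_\alpha,\ \Theta_\alpha^\sharp\sqrt g)$.

From \eqref{explicit} and \eqref{TT},
\begin{equation}\label{algebra}
\partial_ku_\alpha\,\mathsf A^k(g)V_\alpha=0,\qquad\mathsf B(g)(V_\alpha,V_\alpha)=-2c_\alpha^2\,(1,\nu_\alpha)\sqrt g .
\end{equation}
To check the second identity, drop the index $\alpha$. The value $\partial_kg_{ij}=2c\nu_k\Theta_{ij}$ gives
\[
\Gamma^k_{ij}=c\big(\nu_i\Theta^k_j+\nu_j\Theta^k_i-\nu^k\Theta_{ij}\big),\qquad\Gamma^l_{kl}=0,\qquad g^{ij}\Gamma^k_{il}\Gamma^l_{jk}=-c^2 .
\]
The value $\pi=c\Theta^\sharp\sqrt g$ contributes a further $-c^2$ to $\mu$. Finally $-\pi^{jk}\partial_ig_{jk}=-2c^2\nu_i\sqrt g$.

Insert \eqref{jet} in \eqref{structure}. By the first identity in \eqref{algebra}, the derivative of $\mathsf A^k(g)V_\alpha\cos(\lambda^\alpha u_\alpha)$ produces no power of $\lambda$. By the second one, \eqref{decomp} and $2\cos^2\vartheta=1+\cos2\vartheta$, we obtain
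\begin{equation}\label{expansion}
\PH(\bar x)=(1-\omega^2)\PH(x)+\partial\big(O(1/\lambda)\big)+O(1/\lambda)+\sum\phi\cos\vartheta .
\end{equation}
The last sum is finite. Its amplitudes $\phi$ are independent of $\lambda$, bounded in $C^1$, and compactly supported in the domains of their phases. Each phase $\vartheta$ is $\lambda^\alpha u_\alpha$, $2\lambda^\alpha u_\alpha$, or $\lambda^\alpha u_\alpha\pm\lambda^{\alpha'}u_{\alpha'}$ with $\alpha'<\alpha$. For large $\lambda$ we thus have $|\partial\vartheta|\ge c\lambda^\alpha$ and $|\partial^2\vartheta|\le C\lambda^\alpha$. So $X^k=\phi\,\partial_k\vartheta/|\partial\vartheta|^2$ is $O(1/\lambda)$ in $C^1$, and
\[
\phi\cos\vartheta=\partial_k(X^k\sin\vartheta)-(\partial_kX^k)\sin\vartheta .
\]
Therefore $\PH(\bar x)-(1-\omega^2)\PH(x)$ tends to $0$ in $H^{-1,q}$ of each chart, and it is supported in $\supp\omega_2$. With \eqref{cut}, this gives $\|\PH(\bar x)\|_\lo\le\varepsilon$ for $\lambda$ large.

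\emph{Control.} By the bounded overlap of the $B_j$, $\sum_\alpha|V_\alpha|\le C\sqrt\mu\le C'\rho^{\beta/2}$, with constants independent of $\omega$ and $\lambda$. Only finitely many balls meet $\supp\omega_2$. After increasing $\lambda$, \eqref{jet} therefore gives
\[
\bar g\ge g/2,\qquad|\bar x-x|_{\lo,j}\le C''\rho_j^{\beta/2}\quad\text{for all }j,
\]
with $C''$ independent of $\varepsilon$. As $(x_z)$ is controlled, these bounds define the required set $\Bc$.
\end{pf}

\section{The global structure}

\begin{theorem}\label{thm:global}
Let $n\ge3$, $1<p<\infty$, $s\ge1$, $s>n/p$ and $\frac{n-1}p-n<\delta\le0$. Assume $\Lambda<0$ and $R(\gz)+n(n-1)\in L^p_\delta$. Then the manifold of vacuum data
\[
\Cc=\{(g,\pi)\in\F:\ \PH(g,\pi)=0\}
\]
is non-empty and contractible. If $p=2$, it is $C^\infty$-diffeomorphic to $\ell^2$.
\end{theorem}
\begin{pf}
We show that every continuous map $x:\mathbb S^d\to\Cc$ extends continuously to the disc $\mathbb D^{d+1}$. We include $d=-1$, where the sphere is empty and the disc is a point; this case gives $\Cc\ne\emptyset$.

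\emph{Step 1: $x$ is homotopic in $\Cc$ to a family in $\hat\F$.} By the density of $C_c^\infty$ and a partition of unity on $\mathbb S^d$, there are families $x^m$ in $\hat\F$ converging uniformly to $x$ in $\F$. Their images, together with that of $x$, form a compact set. So they lie in one controlled set, and $\sup_z\|\PH(x_z^m)\|_\lo\to0$. For large $m$, Proposition \ref{prop:correct} in the regular variant gives families $\tilde x^m$ of vacuum data in $\hat\F$. They converge uniformly to $x$ in the low norm.

The images of $x$ and of all the $\tilde x^m$ form a compact set for the low norm, so they lie in one set $\Bc\subset\F$. By convexity, so do the families
\[
(z,t)\longmapsto(1-t)x_z+t\tilde x_z^m,\qquad(z,t)\in\mathbb S^d\times[0,1].
\]
By Proposition \ref{prop:smooth}(a), $\|\PH\|_\lo$ tends to $0$ uniformly on them. For $m$ large, Proposition \ref{prop:correct} in $\F$ turns such a family into a homotopy in $\Cc$, without moving its two ends. We may thus assume that $x$ is a family in $\hat\F$.

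\emph{Step 2: filling by dominated data.} Since $\hat\F$ is convex, $x$ extends to a family in $\hat\F$ indexed by $\mathbb D^{d+1}$. Apply Lemma \ref{lem:conformal} to it, and restrict $(x_{z,t})$ to
\[
Z=\big(\mathbb S^d\times[0,T]\big)\cup\big(\mathbb D^{d+1}\times\{T\}\big).
\]
This is a topological disc with boundary $Z_0=\mathbb S^d\times\{0\}$. The family equals $x$ on $Z_0$ and is dominated elsewhere.

\emph{Step 3: return to vacuum.} Let $\Bc$ be the set given by Lemma \ref{lem:waves}, and let $\varepsilon_0$ be the constant of Proposition \ref{prop:correct} for $\Bc$. Apply the lemma with $\varepsilon=\varepsilon_0$, and then the proposition. We obtain a continuous map $Z\to\Cc$ equal to $x$ on $Z_0$, which is the desired extension.

\emph{Conclusion.} By Theorem \ref{thm:local}, $\Cc$ is a separable metrizable Banach manifold. We have shown that it is non-empty and path connected, with trivial homotopy groups. A metrizable Banach manifold with these properties is contractible \cite{Palais}.

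It is infinite dimensional. Indeed, at a point $x\in\Cc\cap\hat\F$ the tangent space contains the Lie derivatives $\mathcal L_Xx$ for all vector fields $X\in C_c^\infty$, and we can choose infinitely many $X$ with disjoint supports and $\mathcal L_Xg\ne0$. So for $p=2$ the manifold is modelled on $\ell^2$. Homotopy equivalent smooth separable metrizable manifolds modelled on $\ell^2$ are diffeomorphic \cite{BK,EE}. Hence $\Cc$ is diffeomorphic to $\ell^2$.
\end{pf}

\noindent Remark: the smoothness of $\hz$ up to the boundary served only to obtain \eqref{mobius} and $\PH(\xz)\in\hat\Y$. Both theorems therefore hold for any background $\gz$, smooth on $\m$, which satisfies \eqref{mobius} and, for Theorem \ref{thm:global}, $\PH(\xz)\in\hat\Y$ for some $\beta$ as in \eqref{beta}.

\end{document}
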